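\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{section}
\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\R{\mathbb R}\def\C{\mathbb C}\def\A{\mathbb A}
\def\GL{\mathrm{GL}}\def\PGL{\mathrm{PGL}}\def\GRH{\mathrm{GRH}}
\def\Re{\operatorname{Re}}\def\Im{\operatorname{Im}}
\def\Hom{\operatorname{Hom}}\def\cov{\operatorname{covol}}
\def\ii{\mathsf i}\def\e{\varepsilon}\def\bsl{\backslash}
\def\fa{\mathfrak a}\def\fb{\mathfrak b}
\def\cP{\mathcal P}\def\cX{\mathcal X}\def\cF{\mathcal F}\def\cM{\mathcal M}
\def\cZ{\mathcal Z}\def\cY{\mathcal Y}\def\cG{\mathcal G}
\def\EN{\mathbf E_N}\def\EE{\mathbb E}\def\bK{\mathsf K}\def\bx{\mathbf x}

\title[Non-vanishing $L$-values at many points]{Hecke-Maass cusp forms on $\PGL_n$ with non-vanishing $L$-values at many points}
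\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We look for Hecke-Maass newforms on $\PGL_n$ $(n\geq 3)$ of large level, with prescribed supercuspidal components, whose standard $L$-function vanishes at no point of a given finite set. Assuming the generalized Riemann hypothesis, we show for large $n$ that the set may contain $\frac1{12}n\log n$ points of the critical line. Without any hypothesis, it may consist of $2n-2$ arbitrary points, or of $2n-3$ points on the critical line and any number of points off it.
\end{abstract}
\maketitle

\section{Introduction}
Throughout, $n\geq3$ and $\A$ stands for the adeles of $\Q$. We write $L(s,\pi)$ for the finite part of the standard $L$-function of an automorphic representation $\pi$, and $\hat L(s,\pi)$ for the completed one. By $\GRH_n$ we mean that all zeros of $\hat L(s,\sigma)$ lie on $\Re s=\frac12$, for every unitary cuspidal representation $\sigma$ of $\GL_r(\A)$ with $r\leq n$. Our main result is as follows; $n_0$ denotes an absolute constant.

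\begin{thm}\label{MAIN}
Let $\Sigma\subset\C$ be a finite set with exactly $k$ points on the line $\Re s=\frac12$. Assume one of the following:
\begin{itemize}
\item[(a)] $n\geq n_0$, $\GRH_n$ holds, and $k\leq\frac1{12}n\log n$;
\item[(b)] $k\leq 2n-3$, with no restriction on $\#\Sigma$;
\item[(c)] $\#\Sigma\leq 2n-2$.
\end{itemize}
Let $M>1$. For each $p\mid M$ let $\tau_p$ be a supercuspidal representation of $\PGL_n(\Q_p)$ of conductor $M\Z_p$, and let $S_0$ be a finite set of primes coprime to $M$. Then for every sufficiently large prime $N$ there is a cuspidal representation $\pi$ of $\PGL_n(\A)$ such that
\begin{itemize}
\item[(i)] $\pi_\infty$ is spherical;
\item[(ii)] $\pi$ has conductor $MN$, and $\pi_p\cong\tau_p$ for $p\mid M$;
\item[(iii)] none of the $\pi_v$ with $v\in S_0\cup\{\infty\}$ is self-dual;
\item[(iv)] $\hat L(s,\pi)\neq0$ for all $s\in\Sigma$.
\end{itemize}
\end{thm}

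Tsuzuki \cite[Theorem 1.1]{Ts} obtained this conclusion for $n-1$ points. A folklore conjecture predicts simultaneous non-vanishing for every finite set (see \cite[\S1.1]{JN1}). In the analogous problem for Rankin-Selberg $L$-functions with fixed cuspidal twists, Yang \cite{Ya} and Jana-Nunes \cite{JN2} treated twists of total degree $2n-2$, and Jana-Nunes \cite{JN1} reached $2n$. These works average the product of all the $L$-values, and their ranges are linear in $n$. In (a) the range grows faster than any linear function, and the product of all $k$ values is never averaged.

We stress that (a) is conditional, and that its range exceeds $2n$ only for very large $n$. Cases (b) and (c) are unconditional, and each contains Tsuzuki's theorem for all $n\geq3$. We do not prove the conjecture for arbitrary $k$.

\subsection{Asymptotic formula}
Set $C=MN$ and $\ell=\log C$. Let $\cF_N$ be the set of $\pi$ satisfying (i) and (ii). In \S\ref{sec:spec} we define harmonic weights $w(\pi)\geq0$, which vanish unless (iii) holds. Put $\EN[X]=\sum_{\pi\in\cF_N}w(\pi)X(\pi)$.

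A \emph{cut-off of length} $x>0$ is a smooth real function $P$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[x,\infty)$. Write $L(s,\pi)^{-1}=\sum\mu_\pi(d)d^{-s}$, and for $t\in\R$ define the mollifier and the mollified value
\[
\cM(t,P)=\sum_{(d,C)=1}\frac{\mu_\pi(d)}{d^{1/2+\ii t}}P\Bigl(\frac{\log d}{\ell}\Bigr),\qquad
\cZ(t,P)=L(\tfrac12+\ii t,\pi)\,\cM(t,P).
\]

\begin{thm}\label{ASY}
Let $T,T'\subset\R$ be finite, and let $P_t$ $(t\in T)$ and $R_t$ $(t\in T')$ be cut-offs of lengths $x_t$ and $x'_t$. Assume one of the following:
\begin{itemize}
\item[(A)] $T\cap T'=\varnothing$, $\#T,\#T'\leq n-1$, and all lengths are at most a small constant $\delta_0(n)>0$;
\item[(B)] $\GRH_n$ holds, $\sum_T(x_t+2)\leq n/11$ and $\sum_{T'}(x'_t+2)\leq n/11$.
\end{itemize}
Then, as $N\to\infty$ through primes,
\[
\EN\Bigl[\prod_{t\in T}\cZ(t,P_t)\prod_{t\in T'}\overline{\cZ(t,R_t)}\Bigr]\longrightarrow
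\prod_{t\in T\cap T'}\Bigl(1+\int_0^\infty P_t'(x)R_t'(x)\,dx\Bigr).
\]
\end{thm}

The limit is the one predicted by the ratios conjecture (\cite{CFZ}, \cite{CS}). Under (B), a single mollifier shows that the forms vanishing at a given point have weight $O(1/n)$, so a union bound handles only $O(n)$ points. We gain a logarithm by a sieve which distributes the available length among all the points. It is modelled on the multidimensional Selberg sieve of Maynard \cite{Ma} and Tao.

\subsection{Structure of paper}
Section 2 collects tools. In \S3 we construct Poincar\'e series on the quotient of $\GL_n(\A)$ by the rational mirabolic subgroup. They are adapted from those of \cite{Ts} and, like them, are built from smoothed Eisenstein series on $\GL_{n-1}$. Sections 4 and 5 compute their inner products spectrally and geometrically. The off-diagonal terms come from lattices with a very short vector, and the main use of $\GRH_n$ is to show that such lattices carry little mass (Proposition \ref{NC}). Theorem \ref{ASY} is proved in \S6 and Theorem \ref{MAIN} in \S7.

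\section{Preliminaries}
\subsection{Conventions}
Let $G=\GL_n$ act on row vectors. Let $Z$ be its center, $U$ the upper unipotent subgroup, $\cP$ the stabilizer of $e_n=(0,\dots,0,1)$, and $G_0=\GL_{n-1}\subset\cP$ the upper left block. Put $U_0=U\cap G_0$ and $\cX=\cP(\Q)\bsl G(\A)$. The principal congruence subgroups of $G(\hat\Z)$ are denoted by $\bK(q)$.

Implied constants may depend on all data except $N$. We fix a small $\e>0$ and write $X\lesssim Y$ for $X\ll N^{O(\e)}Y$, where the $O$-constant depends only on $n$. A number is \emph{negligible} if it is $O_B(N^{-B})$ for every $B$. For a function on $\cX$ we require the bound $O_B(N^{-B}\|g\|^{-B})$, where $\|g\|$ is the least adelic height on $\cP(\Q)g$. For a function of $\pi$ we allow an extra factor $(1+\|\nu\|)^{O_B(1)}$, where $\nu\in\C^n$ is the infinitesimal character of $\pi_\infty$.

\subsection{Lattices}
For a Euclidean lattice $\Lambda$ with successive minima $\lambda_j(\Lambda)$, put
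\[
\theta(\Lambda;t)=\prod_j\max(1,t/\lambda_j(\Lambda))\asymp\#\{w\in\Lambda:|w|\leq t\}.
\]
If a subspace $Y$ is spanned by lattice vectors, $\Lambda/Y$ denotes the projection of $\Lambda$ to $Y^\perp$. We use the following standard facts \cite{Ca}.
\begin{itemize}
\item $\cov\Lambda\asymp\prod\lambda_j(\Lambda)$.
\item If $Y$ is spanned by vectors realizing the first $r$ minima, then $\lambda_1(\Lambda/Y)\geq\lambda_{r+1}(\Lambda)-r\lambda_r(\Lambda)$.
\item The dual lattice has a basis of vectors of length $\ll1/\lambda_1(\Lambda)$. Hence $\Hom(\Lambda_1,\Lambda_2)$ has a fundamental domain of diameter $\ll\lambda_{\max}(\Lambda_2)/\lambda_1(\Lambda_1)$.
\end{itemize}

To $g\in\cX$ we attach
\[
\Lambda=\Lambda_g=(\Q^n\cap\hat\Z^ng_{\rm fin}^{-1})g_\infty,\qquad v=v_g=e_ng_\infty,\qquad\bar\Lambda=\Lambda/\R v,
\]
and a primitive vector $v_0$ of $\Lambda$ on the line $\R v$. For $\gamma\in G(\Q)$ we have $\Lambda_{\gamma g}=\Lambda_g$, and $\gamma\mapsto v_{\gamma g}$ identifies $\cP(\Q)\bsl G(\Q)$ with $\Q\Lambda-\{0\}$. Suppose that $F$ is right $\bK(M')$-invariant and that $\kappa$ is an automorphism of $\Lambda$ trivial on $\Lambda/M'\Lambda$. Then $\gamma=g_\infty\kappa g_\infty^{-1}\in G(\Q)$ satisfies
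\begin{equation}\label{aut}
v_{\gamma g}=v\kappa,\qquad F(\gamma gy)=F(g\kappa y)\quad(y\in G(\R)).
\end{equation}

\begin{lem}\label{AV}
Let $\varphi$ be a function on a fixed neighborhood of $1$ in $G(\R)$ whose derivatives of order $j$ are $O_j(N^{B_0})$, with $B_0$ independent of $j$. Let $\mathsf T\varphi(y)=\int\varphi(\kappa y)\,dm(\kappa)$, where $m$ is a probability measure supported within distance $O(N^{-c})$ of $1$, and $c>0$. Then for every $B$,
\[
|\varphi(1)|\ll_B\sup_{\|y-1\|\leq N^{-c/2}}|\mathsf T\varphi(y)|+N^{-B}.
\]
\end{lem}
\begin{proof}
Write $\varphi=(1-\mathsf T)^j\varphi+\sum_{i<j}(1-\mathsf T)^i\mathsf T\varphi$. The first term is an average of $j$-fold differences, so it is $O_j(N^{B_0-cj})$.
\end{proof}

\subsection{The standard $L$-function}
If $\pi$ is cuspidal and spherical at infinity, then $|\Re\nu_j|\leq\vartheta$, and its Satake parameters at unramified $p$ are at most $p^\vartheta$ in modulus, where $\vartheta=\frac12-\frac1{n^2+1}$ \cite{LRS}. Set
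\[
L^\pm(u,\pi)=\hat L(\tfrac12+u,\pi)\prod_{j=1}^n\Gamma_\R\bigl(\tfrac12\pm(u+\nu_j)\bigr)^{-1}.
\]
These functions are entire, and $L^+(u,\pi)=L(\frac12+u,\pi)$. For bounded $\Re u\geq0$, the ratio $L^-/L^+$ is polynomially bounded in $u$ and $\nu$. For $\pi\in\cF_N$ with root number $\eta_\pi$, the functional equation reads $L^+(u,\pi)=\eta_\pi C^{-u}\overline{L^-(u,\pi)}$ on $\ii\R$.

For real $V\in C_c^\infty(\R)$ let $\hat V(z)=\int V(h)e^{hz}dh$ and $\tilde V(h)=V(1-h)$, and put
\[
L_V^\pm(t)=\frac1{2\pi\ii}\int_{(0)}\hat V(z)\,e^{(z/\ell)^2}L^\pm(\ii t+z/\ell,\pi)\,dz .
\]
The functional equation gives
\begin{equation}\label{flip}
L_V^+(t)=\eta_\pi C^{-\ii t}\,\overline{L^-_{\tilde V}(t)}.
\end{equation}

\begin{lem}\label{FULL}
Suppose $V$ equals a constant $c$ near $[0,1]$. Then $L_V^+(t)-cL(\frac12+\ii t,\pi)$ is negligible on $\cF_N$.
\end{lem}
\begin{proof}
Write $V'=V_-+V_+$, with supports in $(-\infty,0)$ and $(1,\infty)$. Then $\hat V=-(\hat V_-+\hat V_+)/z$. Starting from $\Re z=1$, move the integral containing $\hat V_-$ to $\Re z=B\ell$, and the other one to $\Re z=-B\ell$. Both become negligible, the second by the functional equation. The pole at $0$ contributes $cL(\frac12+\ii t,\pi)$, since $\hat V_+(0)=-c$.
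\end{proof}

We shall use the following classical consequence of $\GRH_n$. Let $\Pi$ be an isobaric sum of unitary cuspidal representations, of total rank $n$, with a vector fixed by $\bK(q)$ for some $q\leq N^{O(1)}$. Then
\begin{equation}\label{litt}
L(s,\Pi)^{-1}\ll\bigl(N(1+\|\nu\|+|s|)\bigr)^{\e}\qquad(\Re s=\tfrac12+\e).
\end{equation}
This remains true after removing the Euler factors at the primes dividing an integer of size $N^{O(1)}$. For $\pi\in\cF_N$, the same bound holds for $L(s,\pi)$ on $\Re s=\frac12$. These follow from Littlewood's argument, which applies the Borel-Carath\'eodory and three circles theorems to $\log L$ (cf.\ \cite[\S5.7]{IK}). Only the bound $p^{1/2}$ for the local parameters is needed.

\subsection{Admissible functions}
Let $e_j(\pi_p)$ be the elementary symmetric polynomials in the Satake parameters, and put
\[
\chi(\pi)=e^{\sum\nu_j^2}\Bigl(\sum\nu_j^3\Bigr)\prod_{p\in S_0}\bigl(e_1(\pi_p)-e_{n-1}(\pi_p)\bigr).
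\]
This vanishes if (iii) fails, and it is not identically zero because $n\geq3$.

We introduce a random \emph{model} for $\pi$. Take $\pi_p=\tau_p$ for $p\mid M$, so that $L_p=1$. Give the Satake class at each $p\nmid M$, including $p=N$, the Haar measure of $\mathrm{SU}(n)$. Give $\nu$ the spherical Whittaker-Plancherel measure of $\PGL_n(\R)$. Multiply the product measure by $|\chi|^2$ and normalize it to a probability measure. Its expectation is denoted by $\EE$.

A \emph{Hecke polynomial of length} $x$ is a sum
\[
A=\sum_{d\leq C^x,\ (d,C)=1}d^{-1/2}a_d .
\]
Here $a_d$ is a polynomial in the Satake parameters, symmetric and homogeneous of degree $\mathrm{ord}_p\,d$ at each $p$, and $a_d\lesssim1$ when all parameters have modulus one. We identify $a_d$ with the corresponding Hecke function, which is supported on integral matrices with determinant in $d\hat\Z^\times$. Products of mollifiers are Hecke polynomials. All lengths below are $O_n(1)$.

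\begin{df}
A function of $\pi$ is \emph{admissible} if it has the form $\fa=A\fb$, where $A$ is a Hecke polynomial of length $x$ and
\[
\fb(\pi)=\int_{(2+\ii\R)^K}\beta(u)\prod_{j=1}^KL^{\pm}(u_j,\pi)\,du,\qquad0\leq K\leq n-1,
\]
with any choice of signs. The function $\beta$ must be entire and divisible by
\[
\Delta_K(u)=\prod_{i<j}(u_i-u_j)\bigl(1-(u_i-u_j)^2\bigr).
\]
Moreover, there must be $c>0$ and intervals $[h_j^-,h_j]\subset[-2,2]$ with $h_j\geq0$ such that, for bounded $\Re u$,
\[
\beta(u)\ll\ell^{O(1)}e^{-c|\Im u|^2}\prod_jC^{\max(h_j\Re u_j,\ h_j^-\Re u_j)}.
\]
We call $x$ the \emph{length} and $h=\max(0,h_1,\dots,h_K)$ the \emph{depth} of $\fa$. We put $\deg\fa=x+\sum h_j$ and $\deg^-\fa=\sum h_j^-$.
\end{df}

Every admissible function satisfies
\begin{equation}\label{modelbd}
\EE|\fa|^2\lesssim1 .
\end{equation}
Indeed, for Haar measure on $\prod\mathrm{SU}(n)$, the functions $a_d$ and $a_{d'}$ are orthogonal unless $d/d'$ is an $n$-th power. Applied to the Hecke polynomial $A^2$, this gives $\EE|A|^4\lesssim1$. The random Euler product converges in every $L^p$ $(p<\infty)$ for $\Re u>0$, so moving to $\Re u_j=\e$ gives $\EE|\fb|^4\lesssim1$.

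\begin{lem}\label{PAD}
There is a function $\fb^\natural$ such that $\fb-\fb^\natural$ is negligible on $\cF_N$ and in the model, and $\fb^\natural$ is a sum of $\lesssim1$ admissible functions with $K=n-1$ and length $O(\e)$. Their intervals are those of $\fb$ together with copies of $[-\e,0]$. If $\fb=1$, then $\fb^\natural=1+O(N^{-1})$ uniformly in $\pi$.
\end{lem}
\begin{proof}
Suppose $K<n-1$. The polynomial $\Delta_{K+1}(u,u')/\Delta_K(u)$ has degree $3K$ in $u'$, with leading coefficient $\pm1$. By prescribing moments, choose $\omega(u')$, a polynomial times $e^{u'^2}$, such that identically in $u$
\[
\int_{(2)}\omega(u')\frac{\Delta_{K+1}(u,u')}{\Delta_K(u)}\,du'=1.
\]
Insert $1=L^+(u',\pi)\sum_d\mu_\pi(d)d^{-1/2-u'}$ in this integral. The terms with $d>C^\e$ are negligible, as one sees by moving $u'$ to the right. The remaining terms express $\fb$ through admissible functions with $K+1$ variables. Now repeat.
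\end{proof}

We write $\fa^\natural=A\fb^\natural$.

\section{Poincar\'e series}
\subsection{Construction}
Let $B_0$ be the upper Borel subgroup of $G_0$ and $\rho_0$ its half-sum of positive roots. Let $a(g_0)\in\R_+^{n-1}$ be the vector of idele norms of the diagonal Iwasawa entries of $g_0$. Put
\[
\hat E(u;g_0)=\Xi(u)\sum_{\gamma\in B_0(\Q)\bsl G_0(\Q)}a(\gamma g_0)^{u+\rho_0},\qquad\Xi(u)=\prod_{i<j}\hat\zeta(1+u_i-u_j).
\]
We need the following facts, which are collected in \cite[\S\S3, 4]{Ts}. The functions $\Delta_{n-1}\Xi$ and $\Delta_{n-1}\hat E$ are entire in $u$. They have polynomial growth in $\Im u$ and moderate growth in $g_0$. The $\psi^{-1}$-Whittaker function of $\hat E(u)$ is the product of the normalized spherical functions $W_v^0(u)$. If $W_{\pi_v}$ is the normalized $\psi$-Whittaker newvector of $\pi_v$ (spherical when $v=\infty$), then by \cite{JPSS} and \cite{St}
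\begin{equation}\label{zeta}
\int_{U_0(\Q_v)\bsl G_0(\Q_v)}W_v^0(u;g_0)W_{\pi_v}(g_0)\,dg_0=\prod_{j=1}^{n-1}L_v(\tfrac12+u_j,\pi_v).
\end{equation}

First let $K=n-1$. Define $f_u=\otimes f_v$ on $G(\A)$ as follows.
\begin{itemize}
\item $f_\infty$ is bi-$\mathrm O(n)$-invariant, with spherical transform
\[
e^{\sum\nu_j^2}\Bigl(\sum\nu_j^3\Bigr)\prod_{i,j}\Gamma_\R\bigl(\tfrac12\pm(u_i+\nu_j)\bigr)^{-1},
\]
the signs being those of $\fb$. The transform is entire and rapidly decreasing on every tube. By \cite{An}, $f_\infty$ and its derivatives decay faster than any power of the height, with constants $e^{O(|\Im u|)}$ for bounded $\Re u$.
\item For $p\mid M$, $f_p$ is the conjugate matrix coefficient of the newvector of $\tau_p$, restricted to $n$ consecutive values of $\mathrm{ord}_p\det$. We take these values so large that its support is integral, and scale $f_p$ so that it acts on $\tau_p$ as the projection to the newvector.
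\item For $p\in S_0$, $f_p$ has Satake transform $e_1-e_{n-1}$.
\item For all other $p$, including $N$, $f_p$ is the characteristic function of $G(\Z_p)$.
\end{itemize}
Set
\begin{equation}\label{defF}
F_\fb(g)=\int\beta(u)\int_{G_0(\Q)\bsl G_0(\A)}\hat E(u;g_0)\sum_{\gamma\in\cP(\Q)}f_u(g_0^{-1}\gamma g)\,dg_0\,du
\end{equation}
and $F_\fa=F_\fb*A$, where $(F*f)(g)=\int F(gy^{-1})f(y)\,dy$. For $K<n-1$ we define $F_\fb$ from $\fb^\natural$ by linearity, and again put $F_\fa=F_\fb*A$.

These are functions on $\cX$, invariant under $Z(\hat\Z)$ and under $\bK(M')$ for a fixed power $M'$ of $M$. Since $f_p$ is a cusp form for $p\mid M$,
\begin{equation}\label{cusp}
\int_{U'(\Q)\bsl U'(\A)}F_\fa(xg)\,dx=0
\end{equation}
whenever $U'\subset\cP$ is the unipotent radical of a proper parabolic subgroup of $G$.

\subsection{The support}
\begin{lem}\label{SUPP}
Let $\fa$ be admissible, of length $x$ and depth $h$. All derivatives of $F_\fa$ are $\ll N^{O(1)}$, with an exponent independent of the order. They are negligible outside the set of $g$ satisfying the following conditions.
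\begin{itemize}
\item[(S1)] $v\in\Lambda$, $\ 1\lesssim|v|\lesssim1$, and $C^{-\deg\fa}\lesssim\cov\Lambda\lesssim C^{-\deg^-\fa}$.
\item[(S2)] $\theta(\Lambda;C^{-h})\lesssim C^x$ and $\lambda_1(\bar\Lambda)\gtrsim C^{-h-x}$.
\item[(S3)] Some subspace $Y_0$ spanned by lattice vectors has $v\notin Y_0$ and $\lambda_1(\Lambda/Y_0)\gtrsim\lambda_n(\Lambda)$. In particular $\cov\Lambda\lesssim1$.
\end{itemize}
\end{lem}
\begin{proof}
We may assume $K=n-1$. In \eqref{defF}, move $u$ to the range of absolute convergence of $\hat E$ and unfold. We obtain
\[
F_\fb(g)=\int_{B_0(\Q)\bsl G_0(\A)}a(g_0)^{\rho_0}\sum_{\gamma\in\cP(\Q)}\Phi\bigl(a(g_0);g_0^{-1}\gamma g\bigr)\,dg_0,
\]
where $\Phi(a;y)=\int\beta(u)\Xi(u)a^uf_u(y)\,du$. The integrand of $\Phi$ is entire. Moving each $u_j$ separately gives, for every $B$,
\[
\Phi(a;y)\ll_B\ell^{O(1)}\|y_\infty\|^{-B}\prod_j\min\bigl((a_jC^{h_j})^B,(a_jC^{h_j^-})^{-B}\bigr),
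\]
and likewise for derivatives in $y$. This proves the first assertion. It also shows that $F_\fb(g)$ is negligible unless $g\in\cP(\Q)g_0y$, where $C^{-h_j}\lesssim a_j(g_0)\lesssim C^{-h_j^-}$, $\|y_\infty\|\lesssim1$, and $y_{\rm fin}$ lies in a fixed compact set of integral matrices.

The lattice $\Lambda_{g_0}$ is the orthogonal sum of $\Z e_n$ and a lattice which has a filtration with rank one quotients of lengths $a_j(g_0)$. So $\cov\Lambda_{g_0}=\prod a_j(g_0)$, and the non-zero vectors of $\Lambda_{g_0}$ and $\bar\Lambda_{g_0}$ have length $\gtrsim C^{-h}$. Right multiplication by an integral finite adelic matrix of determinant $d$ replaces a lattice by an overlattice of index $d$ and keeps $v$. This gives (S1) and (S2).

Let $r$ be the largest index with $\lambda_{r+1}(\Lambda)\geq N^\e\lambda_r(\Lambda)$, or $0$ if there is none. Let $Y_0$ be spanned by vectors realizing the first $r$ minima. Then $\lambda_1(\Lambda/Y_0)\gtrsim\lambda_n(\Lambda)$. Suppose $v\in Y_0$. Then the unipotent radical of the stabilizer of $Y_0$ fixes $v$. By \eqref{cusp}, the average of $F_\fa(g(1+X)y)$ vanishes when $X$ runs over a fundamental domain of $M'\Hom(\Lambda/Y_0,\Lambda\cap Y_0)$. This domain can be taken of diameter $O(N^{-\e})$, so $F_\fa(g)$ is negligible by Lemma \ref{AV}. The same argument applies to derivatives.
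\end{proof}

We call the set defined by (S1)--(S3) the \emph{essential support} of $F_\fa$. Restricting $F_\fa$ to it changes every integral below by a negligible amount.

\subsection{The inner product formula}
Put $F^\flat(g)=\int_{Z(\A)}F(zg)\,dz$, a function on $Z(\A)\bsl\cX$.

\begin{prop}\label{DIAG}
After multiplying \eqref{defF} by a fixed positive constant, we have
\[
\langle F_\fa^\flat,F_{\fa'}^\flat\rangle=\EE\bigl[\fa^\natural\,\overline{\fa'^\natural}\bigr].
\]
Moreover $\|D(F_\fb*a_d)\|_{L^2(\cX)}\lesssim1$ for each fixed $D\in U(\mathfrak g)$ and each coefficient $a_d$ of a Hecke polynomial.
\end{prop}
\begin{proof}
Assume $K=n-1$ and, by linearity, absorb the Hecke functions into $f_u$. By \eqref{cusp}, the Fourier expansion along $\cP$ \cite{Sh} applies to $F=F_\fa$. Thus $F(g)=\sum_{\gamma\in U(\Q)\bsl\cP(\Q)}W_F(\gamma g)$, and $F\mapsto W_F$ preserves inner products. The same holds for $F^\flat$. Unfolding gives $W_F=\int\beta(u)\prod_vW_{u,v}\,du$, where
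\[
W_{u,v}(g)=\int_{U_0(\Q_v)\bsl G_0(\Q_v)}W^0_v(u;g_0)\int_{U(\Q_v)}f_v(g_0^{-1}xg)\psi(x)\,dx\,dg_0 .
\]
Let $v\nmid M$ and let $\pi_v$ be tempered and spherical. By \eqref{zeta}, the integral of $W_{u,v}W_{\pi_v}$ over $U(\Q_v)\bsl G(\Q_v)$ is $\hat f_v(\pi_v)\prod_jL_v(\frac12+u_j,\pi_v)$. This transform is an isometry for the Whittaker-Plancherel measure; for $v=\infty$ see \cite{GK}. For finite $v$, Shintani's formula shows that the measure is the Haar measure of $\mathrm U(n)$, or of $\mathrm{SU}(n)$ after integration over the center.

For $p\mid M$, the inner integral is a constant times $W_{\tau_p}(g_0)\overline{W_{\tau_p}(g)}$, cut off in $\det(g_0^{-1}g)$. On $G_0(\Q_p)$ the function $W_{\tau_p}$ is supported on $U_0(\Q_p)G_0(\Z_p)$, because $L_p=1$. So $W_{u,p}$ is a fixed function, independent of $u$, and its central integral is non-zero. Taking the product over $v$ proves the first assertion.

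For the second, move to $\Re u_j=\e$. By Cauchy's identity, the squared norm of the finite part is $\lesssim\prod_{i,j}|\zeta(1+u_i+\bar u_j)|\ll1$. On spherical vectors $D$ is dominated by a power of the Casimir operator, whose eigenvalue is absorbed by the Gaussian in $\nu$.
\end{proof}

\section{The spectral side}\label{sec:spec}
Let $\bK_0(N)\subset G(\Z_N)$ be the stabilizer of the line of $e_n$ modulo $N$. Its index is $\iota\asymp N^{n-1}$. Let $1_N(g)$ be the characteristic function of the condition $g_N\in Z(\Q_N)\cP(\Q_N)\bK_0(N)$, and put
\[
JF(g)=\iota^{1/2}\sum_{\gamma\in Z(\Q)\cP(\Q)\bsl G(\Q)}1_N(\gamma g)F^\flat(\gamma g).
\]
For $\pi$ cuspidal, write the Whittaker function of a newform of norm one as $\varrho_\pi\prod_vW_{\pi_v}$. The weights of \S1.1 are
\[
w(\pi)=c\,\iota^{-1}|\chi(\pi)\varrho_\pi|^2,
\]
where $c>0$ is the constant, independent of $N$ and $\pi$, for which the next proposition holds.

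\begin{prop}\label{SPEC}
If $\fa$ and $\fa'$ are admissible of lengths $x$ and $x'$, then
\[
\langle JF_\fa,JF_{\fa'}\rangle=\EN\bigl[\fa^\natural\,\overline{\fa'^\natural}\bigr]+O\bigl(N^{O(\e)}C^{x+x'}\iota^{-1}\bigr),
\qquad \EN|\fa^\natural|^2\leq\|JF_\fa\|^2 .
\]
\end{prop}
\begin{proof}
Multiplying $F_\fa$ by $1_N$ replaces $f_N$ by the characteristic function of $\bK_0(N)$. The function $JF_\fa$ is cuspidal. Its pairing with a cusp form $\varphi$ unfolds to
\[
\iota^{1/2}\int\beta(u)\int_{G_0(\Q)\bsl G_0(\A)}\hat E(u;g_0)\,\bigl(R(f_u*A)\varphi\bigr)(g_0)\,dg_0\,du .
\]
Hence only $\cF_N$ and the corresponding representations of conductor $M$ occur in Parseval's identity. By \eqref{zeta}, the newform of $\pi\in\cF_N$ gives a fixed multiple of $\iota^{-1/2}\chi(\pi)\varrho_\pi\fa^\natural(\pi)$.

It remains to control the old forms. By the Cauchy-Schwarz inequality we may take $\fa=\fa'$. Let $\pi$ have conductor $M$. The norm of $L^2(U_0(\Q_N)\bsl G_0(\Q_N))$ is invariant on the Whittaker model of $\pi_N$ \cite{Be}. An orthonormal basis of the old space is obtained by letting the $N$-component $W$ run over an orthogonal basis of the $\bK_0(N)$-fixed vectors with $\|W\|=\|W_{\pi_N}\|$. This norm is $O(1)$ since $\vartheta<\frac12$.

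Each $W$ is supported on $U_0(\Q_N)$ times the integral matrices. For $\Re u_j=\e$, the restriction of $W_N^0(u)$ to this set has squared norm $\prod_{i,j}(1-N^{-u_i-\bar u_j})^{-1}\ll1$. By Bessel's inequality, the local zeta integrals at $N$ have square sum $O(1)$. The maximum principle gives $a_d(\pi)\lesssim d^{1/2}$, so $A(\pi)\lesssim C^x$. Using the convexity bound at conductor $M$, we find that the old forms contribute
\[
\lesssim\iota^{-1}C^{2x}\sum_\pi|\chi(\pi)\varrho_\pi|^2(1+\|\nu\|)^{O(1)}.
\]
The last sum does not depend on $N$. To see that it converges, fix one large $N$, form the series $JF_1$ without the factor $1_N$, and apply Bessel's inequality to its Casimir derivatives.
\end{proof}

\section{The geometric side}
\subsection{Off-diagonal terms}
Call two rational lines of $\Lambda$ \emph{congruent modulo $q$} if their primitive vectors generate the same subgroup of $\Lambda/q\Lambda$. Let $F,F'$ be right $G(\Z_N)$-invariant. Unfolding, and averaging over $G(\Z_N)$, gives
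\begin{equation}\label{geo}
\langle JF,JF'\rangle=\langle F^\flat,F'^\flat\rangle+\int_{Z(\A)\bsl\cX}F^\flat(g)\sum_\gamma\overline{F'^\flat(\gamma g)}\,dg .
\end{equation}
Here $\R v_{\gamma g}$ runs over the lines different from $\R v_g$ and congruent to it modulo $N$.

\begin{lem}\label{SEP}
Let $\Lambda'=z\Lambda$ with $z>0$. Suppose $v\in\Lambda$ and $v'\in\Lambda'$ span distinct lines which are congruent modulo $q$. Then $\lambda_1(\Lambda'/\R v')\leq z|v|/q$.
\end{lem}
\begin{proof}
The image of $zv$ is a non-zero element of $q(\Lambda'/\R v')$.
\end{proof}

\begin{prop}\label{UNC}
Let $\fa,\fa'$ be admissible, of lengths $x,x'$ and depths $h,h'$.
\begin{itemize}
\item[(i)] $\EN(1+\|\nu\|)^B\lesssim_B1$ for every $B$. Hence negligible functions have negligible mean.
\item[(ii)] $\EN|\fa|^2\lesssim1+C^{n(h+x-1)}$.
\item[(iii)] Suppose that $x+x'\leq1$ and $h'+x'+\frac1n(\deg\fa-\deg^-\fa')\leq1-c$ for a fixed $c>0$. Then $\EN[\fa\overline{\fa'}]=\EE[\fa\overline{\fa'}]+o(1)$.
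\end{itemize}
\end{prop}
\begin{proof}
Restrict all series to their essential supports. An off-diagonal term of \eqref{geo} comes from a pair $(\Lambda,v)$, $(\Lambda',v')$ as in Lemma \ref{SEP}, with $q=N$. By (S1), $z^n\lesssim C^{\deg\fa-\deg^-\fa'}$. Under the hypothesis of (iii), the conclusion of the lemma contradicts (S2), so there are no such terms. This applies in particular to $F_1$ and its Casimir derivatives, which gives (i) by Lemma \ref{PAD} and positivity. Then (iii) follows from Propositions \ref{DIAG} and \ref{SPEC}.

For (ii), take $q$ prime to $N$ with $q\asymp N^{B\e}(1+C^{h+x-1})$, where $B$ is large in terms of $n$. Suppose two distinct lines contributing to $JF_\fa(g)$ were congruent modulo $q$. They would then be congruent modulo $Nq$. Order them so that $z\leq1$; then Lemma \ref{SEP} contradicts (S2). So at most $q^n$ lines contribute, and $\|JF_\fa\|^2\leq q^n\|F_\fa^\flat\|^2$. Now use \eqref{modelbd}.
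\end{proof}

For $\fb=1$, part (ii) is a form of Blomer's large sieve inequality \cite[Theorem 4]{Bl}.

\subsection{Mass on lattices with short vectors}
In the rest of this section we assume $\GRH_n$ and put
\[
Q=C^{1/11},\qquad\rho=C^{-7/10},\qquad\delta=C^{-1/5}.
\]
We call an admissible $\fa$ \emph{mollified} if $\deg\fa\leq n/11$ and $A$ is a product of at most $n$ mollifiers. On the essential support of such an $F_\fa$, (S1) and (S3) give
\begin{equation}\label{Y0}
v\notin Y_0,\qquad\lambda_1(\Lambda/Y_0)\gtrsim1/Q .
\end{equation}

\begin{lem}\label{CUT}
Let $g$ lie in this essential support.
\begin{itemize}
\item[(i)] $\theta(\bar\Lambda;t)\lesssim Q|v_0|\,\theta(\Lambda;t)$ for all $t>0$.
\item[(ii)] There is a positive integer $q_0\lesssim Q$ with the following property. Let $q\asymp C^{1/2}$ be a multiple of $M'q_0$, and let $v'\in v+q\Lambda$ satisfy $|v'-v|\ll\delta$. Then $v'=v\kappa$ for an automorphism $\kappa$ of $\Lambda$ which is trivial modulo $M'$ and satisfies $\|\kappa-1\|\ll C^{-1/(20n)}$.
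\end{itemize}
\end{lem}
\begin{proof}
(i) By \eqref{Y0}, the dual lattice contains a vector $\xi$ with $\xi(v)\neq0$ and $|\xi|\lesssim Q$. The projection of $\Lambda\cap\ker\xi$ has index at most $|\xi(v_0)|$ in $\bar\Lambda$. The projection $\ker\xi\to v^\perp$ is isometric on a hyperplane, and it multiplies lengths on the orthogonal line by $c=|\xi(v_0)|/(|\xi||v_0|)$. So the preimage of a ball of radius $2t$ is covered by $O(1/c)$ balls of radius $t$. Hence $\theta(\bar\Lambda;t)\ll|\xi||v_0|\,\theta(\Lambda;t)$.

(ii) Let $m(t)$ and $\bar m(t)$ count the successive minima of $\Lambda$ and $\bar\Lambda$ that are at most $t$. For $t\leq C^{-1/2}$, the vectors of $\Lambda$ of length at most $t$ lie in $Y_0$. The projection along $v$ is injective on $Y_0$, so $\bar m(t)\geq m(t)$. By (i),
\[
\int_0^{C^{-1/2}}(\bar m(t)-m(t))\frac{dt}t=\log\frac{\theta(\bar\Lambda;C^{-1/2})}{\theta(\Lambda;C^{-1/2})}\leq\bigl(\tfrac1{11}+O(\e)\bigr)\ell .
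\]
The interval $[\rho,C^{-1/2}]$ has logarithmic length $\ell/5$, so $m=\bar m$ on a subset of logarithmic measure at least $\ell/10$. The two functions have fewer than $2n$ jumps in all. Hence there is $t_0\in[\rho,C^{-1/2}]$ such that they take the same constant value on $[t_0,t_0C^{1/(20n)})$.

Let $Y\subset Y_0$ be spanned by the vectors of $\Lambda$ of length at most $t_0$. Then
\begin{equation}\label{gap}
\lambda_{\max}(\Lambda\cap Y)\leq t_0,\qquad\lambda_1(\Lambda/Y),\ \lambda_1(\Lambda/(Y+\R v))\gg t_0C^{1/(20n)},
\end{equation}
where a condition on a zero lattice is void. Write the image of $v$ in $\Lambda/Y$ as $q_0$ times a primitive vector. By \eqref{Y0}, $q_0\lesssim Q$ and $\mathrm{dist}(v,Y)\gtrsim1/Q$.

Let $v'=v+qw$ be as in the statement. Then $|w|\ll\delta/q\asymp\rho$, so $w\in Y$ by \eqref{gap}. Since $M'q_0\mid q$, some $X_0\in M'\Hom(\Lambda/Y,\Lambda\cap Y)$ maps $v$ to $qw$. There is also a real linear map $X_1:\R^n/Y\to Y$ which does so and has norm $\lesssim\delta Q$. The difference $X_0-X_1$ kills $Y+\R v$. By \eqref{gap}, it is within $O(C^{-1/(20n)})$ of some
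\[
X_2\in M'\Hom\bigl(\Lambda/(Y+\R v),\Lambda\cap Y\bigr).
\]
The unipotent map $\kappa=1+X_0-X_2$ has the required properties.
\end{proof}

The lemma shows that $F_\fa$ is nearly constant on short pieces of a congruence class. We use this to bound its mass by automorphic functions of an auxiliary level $q$.

\begin{prop}\label{NC}
If $\fa$ is mollified and has depth at most $\frac7{10}$, then
\[
\int_\cX|F_\fa(g)|^2\,\theta(\Lambda_g;\rho)\,dg\lesssim Q .
\]
\end{prop}
\begin{proof}
For each $q_0\lesssim Q$ choose a multiple $q\asymp C^{1/2}$ of $M'q_0$. Fix $\omega\in C_c^\infty(\R^n)$, non-negative and equal to $1$ on $[-2,2]^n$. Let $c\in(\Z/q\Z)^n$, and let $b\in\delta\Z^n$ with $|b|\lesssim1$. Let $1_c(g)$ be the characteristic function of the condition $e_ng_p\in c+q\Z_p^n$ for all $p\mid q$. Define a function on $G(\Q)\bsl G(\A)$ by
\[
\Psi_{q,c,b}[F](g)=\sum_{\gamma\in\cP(\Q)\bsl G(\Q)}1_c(\gamma g)\,\omega\Bigl(\frac{v_{\gamma g}-b}\delta\Bigr)F(\gamma g).
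\]
All the functions $F$ used here vanish unless $v\in\Lambda$. So the sum runs over the vectors of one class modulo $q\Lambda$ in a ball of radius $O(\delta)$, and it has $O(\theta(\Lambda;\rho))$ terms.

Let $g$ lie in the essential support of $F=F_\fa$. Take the $q$ attached to it by Lemma \ref{CUT}, the $c$ with $1_c(g)=1$, and the $b$ nearest to $v$. The weights $\omega$ in the sum then add up to $\gg\theta(\Lambda;\rho)$. By Lemma \ref{CUT}(ii) and \eqref{aut}, $\Psi_{q,c,b}[R(y)F](g)$ is the corresponding weighted sum of values $F(g\kappa y)$, with $\kappa$ close to $1$. Lemma \ref{AV} and Sobolev's inequality give, up to a negligible error,
\[
|F(g)|^2\ll\theta(\Lambda;\rho)^{-2}\sum_D\int_{\mathcal U}\bigl|\Psi_{q,c,b}[R(y)DF](g)\bigr|^2dy .
\]
Here $\mathcal U$ is a fixed compact neighborhood of $1$ in $G(\R)$, and $D$ runs over a fixed finite subset of $U(\mathfrak g)$.

Multiply by $\theta(\Lambda;\rho)$ and integrate. Above a point of $G(\Q)\bsl G(\A)$, there are $O(\theta(\Lambda;\rho))$ points $g\in\cX$ with given $(q,c,b)$. There are $\lesssim Q$ moduli $q$. So it suffices to prove, for each $q$, $y$ and $D$, that
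\begin{equation}\label{goal}
\sum_{c,b}\bigl\|\Psi_{q,c,b}[R(y)DF]\bigr\|^2\lesssim1 .
\end{equation}

In each mollifier, separate the primes dividing $q$ from the others. Since $\mu_\pi(p^j)=0$ for $j>n$, this writes $A$ as a sum of $\lesssim1$ terms $d^{-1/2}a_dA'$. Here $d$ is composed of primes dividing $q$, and $A'$ is a product of sums
\begin{equation}\label{Aprime}
\sum_{(e,qC)=1}\frac{\mu_\pi(e)}{e^{1/2+\ii t}}P\Bigl(\frac{\log(d_1e)}\ell\Bigr),\qquad d_1\mid d.
\end{equation}
Put $H=R(y)D(F_\fb*a_d)$. Hecke operators prime to $q$ commute with $\Psi=\Psi_{q,c,b}$, so $\Psi[H*A']=\Psi[H]*A'$. The Cauchy-Schwarz inequality, (S2) with $h\leq\frac7{10}$, and Proposition \ref{DIAG} give
\begin{equation}\label{Hbd}
\sum_{c,b}\|\Psi_{q,c,b}[H]\|^2\ll\int_\cX|H|^2\theta(\Lambda;\rho)\lesssim d .
\end{equation}

The cut-offs in $\Psi$ are left $\cP(\A)$-invariant. By the Fourier expansion of $H$, the function $\Psi[H]$ is therefore the sum over $U(\Q)\bsl G(\Q)$ of a rapidly decreasing Whittaker function. So it is orthogonal to every automorphic form whose Whittaker function vanishes. Representations induced from non-cuspidal discrete data are not generic \cite{MW}. Hence the spectral expansion of $\Psi[H]$ involves only isobaric sums $\Pi$ of unitary cuspidal representations, with $\bK(q)$-fixed vectors.

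By Mellin inversion and \eqref{litt}, the sum \eqref{Aprime} acts on such a $\Pi$ by a scalar $\lesssim(1+\|\nu\|)^\e$. The part of the spectrum with $\|\nu\|>N$ is negligible, because derivatives of $\Psi[H]$ of order $j$ have norm $O_j(N^{O(1)}\delta^{-j})$. Thus $\|\Psi[H]*A'\|\lesssim\|\Psi[H]\|$ up to a negligible error. With \eqref{Hbd} and the factor $d^{-1/2}$, this proves \eqref{goal}.
\end{proof}

\begin{prop}\label{LONG}
Let $\fa,\fa'$ be mollified, and suppose that one of them has depth at most $\frac7{10}$. Then $\EN[\fa\overline{\fa'}]=\EE[\fa\overline{\fa'}]+o(1)$.
\end{prop}
\begin{proof}
Say $\fa'$ has depth at most $\frac7{10}$. Let $F,F'$ be the two series, restricted to their essential supports. In an off-diagonal term of \eqref{geo} we have $z^n=\cov\Lambda'/\cov\Lambda\lesssim Q^n$, by (S1) and (S3). By Lemma \ref{SEP}, only the restriction $F''$ of $F'$ to the set $\lambda_1(\bar\Lambda)\lesssim Q/N$ takes part in such terms. Hence
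\begin{equation}\label{diff}
\langle JF,JF'\rangle-\langle F^\flat,F'^\flat\rangle=\langle JF,JF''\rangle-\langle F^\flat,F''^\flat\rangle .
\end{equation}

Split $F''$ into $O(\ell)$ parts according to the dyadic size of $\cov\Lambda$. Since $Z(\A)=Z(\Q)Z(\hat\Z)\R_+$, each part of $JF''$ is an integral over a bounded range of $\log z$ of a sum over vectors. If $v$ is one of these vectors, all of them lie in $\Z v_0+N\Lambda$ and have length $\lesssim1$. Projecting to $N\bar\Lambda$, we see that there are $\lesssim\theta(\bar\Lambda;1/N)/|v_0|$ of them. By the Cauchy-Schwarz inequality,
\[
\|JF''\|^2+\|F''^\flat\|^2\lesssim\int_\cX|F''|^2\,\frac{\theta(\bar\Lambda;1/N)}{|v_0|}.
\]
On the support of $F''$, the definition of $\theta$ and Lemma \ref{CUT}(i) give
\[
\theta(\bar\Lambda;1/N)\lesssim\frac Q{\rho N}\,\theta(\bar\Lambda;\rho)\lesssim\frac{Q^2|v_0|}{\rho N}\,\theta(\Lambda;\rho).
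\]
By Proposition \ref{NC}, the last integral is $\lesssim Q^3/(\rho N)\asymp C^{-3/110}$.

We have $\|F^\flat\|\lesssim1$ by \eqref{modelbd}. On $\cF_N$, moving to $\Re u=0$ and using $\GRH_n$ gives $\fa(\pi)\lesssim1+\|\nu\|$. So $\|JF\|\lesssim1$ by Propositions \ref{SPEC} and \ref{UNC}(i). Thus \eqref{diff} is $o(1)$. The error in Proposition \ref{SPEC} is also $o(1)$, since $x+x'\leq2n/11$.
\end{proof}

\section{Proof of the asymptotic formula}
\subsection{Decomposition}
Choose finitely many real functions $V_a\in C_c^\infty(\R)$ whose sum $V$ equals $1$ near $[0,1]$. By Lemma \ref{FULL} we may replace each $L(\frac12+\ii t,\pi)$ in Theorem \ref{ASY} by $L_V^+(t)$. Each such \emph{factor} has its own variable $u=\ii t+z/\ell\in\ii\R$. It lies at the \emph{point} $t$, and on the first or the second (conjugated) \emph{side}.

Insert in the joint integral the polynomial
\[
\Delta=c\prod_{\text{pairs at different points}}(u_i-u_j)\prod_{\text{all pairs}}\bigl(1-(u_i-u_j)^2\bigr),
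\]
with $c$ chosen so that $\Delta=1$ at $z=0$. Multiplication by $z$ replaces $V$ by $-V'$, which vanishes near $[0,1]$. So, by Lemma \ref{FULL}, the insertion causes a negligible change. Now expand $V=\sum V_a$ in each factor. We obtain finitely many \emph{terms}, one for each choice of the $V_a$.

By \eqref{flip} we may \emph{reflect} a factor. This moves it to the other side, replaces $L^+$ by $L^-$ and $V_a$ by $\tilde V_a$, and multiplies the term by $(\eta_\pi C^{-\ii t})^{\pm1}$. We always reflect equally many factors from each side. Then the root numbers cancel, and the two sides keep $\#T$ and $\#T'$ factors.

Finally, expand into monomials the part of $\Delta$ that links the two sides. The term becomes a finite sum of products $\fa\overline{\fa'}$, whose intervals are given by the supports of the $V_a$ or $\tilde V_a$. The functions $\fa,\fa'$ are admissible, provided that no two factors at the same point lie on the same side.

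\subsection{Choice of reflections}
We show that in every term $\EN$ can be replaced by $\EE$, with error $o(1)$.

\emph{Case (A).} Let $\delta_0$ be the reciprocal of a large integer. Take $V_a$ supported in $[(a-1)\delta_0,(a+1)\delta_0]$ for $0\leq a\leq1/\delta_0$. Give a factor the \emph{position} $a\delta_0$ if it starts on the first side, and $1-a\delta_0$ if it starts on the second. Reflect so that the second side receives $\#T'$ factors of largest position. If every $a$ is $0$, nothing is reflected.

Let $h^*$ be the least position on the second side, or $1$ if that side is empty. Up to errors $O_n(\delta_0)$,
\[
\deg\fa\leq(n-1)h^*,\qquad\deg^-\fa'\geq1-h^*,\qquad h'\leq1-h^* .
\]
Hence $h'+x'+\frac1n(\deg\fa-\deg^-\fa')\leq1-\frac1n+O_n(\delta_0)$, and Proposition \ref{UNC}(iii) applies.

\emph{Case (B).} Take $V_1,V_2,V_3$ supported in $(-0.1,0.35)$, $(0.3,0.7)$ and $(0.65,1.1)$ respectively. At a point which carries $V_3$ on one side and $V_2$ or $V_3$ on the other, reflect both factors.

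Call a point \emph{unbalanced} if it carries $V_3$ on one side, and $V_1$ or nothing on the other. There are two kinds of such points, according to the side of $V_3$. Form as many pairs of unbalanced points of opposite kinds as possible, and reflect the $V_3$-factor at each paired point. The $V_3$-factors that remain all lie on one side. Every factor on the other side has its weight supported below $0.7$.

At a paired point, two factors may now lie on the same side. Both of their weights are then supported in $(-0.1,0.35)$. If $u_1,u_2$ are their variables, multiply $\beta$ by $1-C^{0.35(u_1-u_2)}$. In the added term, the weight of $u_2$ is supported in a compact subset of $(-\infty,0)$. Moving $u_2$ to the right shows that this term is negligible, both on $\cF_N$ and in the model. The new $\beta$ is divisible by $u_1-u_2$, and both intervals still lie below $0.7$.

So $\fa,\fa'$ are admissible, and one of them has depth at most $\frac7{10}$. Their degrees are at most $n/11$ by (B). Hence Proposition \ref{LONG} applies.

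\subsection{Evaluation in the model}
Fix a term after its reflections, and drop the negligible additions just made. Write each mollifier as
\[
\frac1{2\pi\ii}\int\hat P(w)\,L^{(N)}(\tfrac12+\ii t+w/\ell,\pi)^{-1}dw,\qquad\hat P(w)=-\widehat{P'}(w)/w,
\]
where $L^{(N)}$ omits the Euler factor at $N$. Let $\alpha$ run over all the shifts $\ii t+z/\ell$ and $\ii t+w/\ell$ on the first side, and $\alpha'$ over those on the second. Put $e(\alpha)=1$ for a factor and $e(\alpha)=-1$ for a mollifier.

Since $n\geq3$, the integral over $\mathrm{SU}(n)$ at a prime $p\nmid C$ outside $S_0$ equals
\[
1+\sum_{\alpha,\alpha'}e(\alpha)e(\alpha')p^{-1-\alpha-\overline{\alpha'}}+O(p^{-3/2})
\]
when all real parts are non-negative. So the expectation of the product of $L$-functions is
\begin{equation}\label{ratio}
\mathcal K\cdot\prod_{\alpha,\alpha'}\zeta(1+\alpha+\overline{\alpha'})^{e(\alpha)e(\alpha')}.
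\end{equation}
Here $\mathcal K$ is holomorphic in $\alpha,\overline{\alpha'}$ for positive real parts, and continuous and polynomially bounded up to the boundary. It depends on $N$ only through a factor $1+O(1/N)$.

Move all the variables $z,w$ to real part $1$. Up to a polynomial in these variables, a factor $\zeta^{\pm1}$ in \eqref{ratio} is $O(\ell^{\pm1})$ if $\alpha,\alpha'$ lie at the same point, and $O(1)$ otherwise. This is clear when the variables are at most a small multiple of $\ell$. Otherwise it follows from the trivial bound $\zeta^{\pm1}\ll\ell$. The transforms $\hat V_a$ and $\hat P$ decay rapidly, so dominated convergence applies.

A point $t$ contributes the power $\ell^{e_te_t'}$, where $e_t$ and $e_t'$ are the sums of $e(\cdot)$ at $t$ on the two sides. If exactly one factor at $t$ was reflected, then $e_te'_t=-1$. Otherwise $e_t=e_t'=0$. So a term tends to $0$ if some point has exactly one reflected factor.

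In the remaining terms the phases $C^{-\ii t}$ cancel, $\Delta\to1$ and $\mathcal K\to1$. The zeta factors linking different points also cancel in the limit. The limit is therefore a product over the points. A point with a single factor, of weight $V_a$, gives $V_a(0)$.

Consider a point with weights $V_a,P$ on the first side and $V_b,R$ on the second, neither factor being reflected. The limit of its zeta factors is
\[
\frac{(z+w')(w+z')}{(z+z')(w+w')}=1+\frac{(z-w)(z'-w')}{(z+z')(w+w')},
\]
where $z',w'$ are the conjugated variables of the second side. Write $1/(z+z')=\int_0^\infty e^{-h(z+z')}dh$, and similarly for $1/(w+w')$. The point then gives
\[
V_a(0)V_b(0)+\int_0^\infty\!\!\int_0^\infty I_{ab}\,dx\,dh,\qquad I_{ab}=(V_a'P-V_aP')(V_b'R-V_bR').
\]
Here $V_a,V_b$ are evaluated at $h$, and $P,R$ at $x$. One of $a,b$ differs from $3$, so $I_{ab}=0$ for $h\geq1$.

If both factors were reflected, the same formula applies with $\tilde V_b$ in place of $V_a$ and $\tilde V_a$ in place of $V_b$. It gives
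\[
V_a(1)V_b(1)+\int_{-\infty}^1\int_0^\infty\bigl(I_{ab}+(V_aV_b)'(PR)'\bigr)\,dx\,dh=\int_0^1\!\!\int_0^\infty I_{ab}\,dx\,dh,
\]
because $\int_0^\infty(PR)'=-1$ and $V_a,V_b$ vanish for $h\leq0$.

Thus in both cases the point gives
\begin{equation}\label{local}
V_a(0)V_b(0)+\int_0^1\!\!\int_0^\infty I_{ab}\,dx\,dh .
\end{equation}
The product of the expressions $V_a(0)$ and \eqref{local} is also the correct limit for the terms that tend to $0$. In case (A), such a term has some $a\neq0$, and then $V_a(0)=0$. In case (B), it has an unbalanced point, where the expression vanishes.

Summing over the terms replaces every $V_a$ by $V$, which is $1$ on $[0,1]$. A point with one factor now gives $1$, and a point of $T\cap T'$ gives $1+\int P_t'R_t'$. This proves Theorem \ref{ASY}. \qed

\section{Proof of the main result}
By the functional equation, $\hat L(s,\pi)=0$ if and only if $\hat L(1-\bar s,\pi)=0$. So we may assume that $\frac12\leq\Re s\leq1$ for $s\in\Sigma$. There $\hat L$ and $L$ have the same zeros. Let $\mathcal T$ be the set of ordinates of the $k$ points on the critical line. It suffices to find $\pi\in\cF_N$ with $w(\pi)>0$ which satisfies (iv).

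\subsection{Case (a)}
Under $\GRH_n$ only the points on the critical line matter. Fix a cut-off $P_1$ of length $1$ with $\varkappa=\int P_1'^2\leq1.01$. For integers $x\geq1$ put $P_x(y)=P_1(y-x+1)$. Then $\int P_x'P_{x'}'$ equals $\varkappa$ if $x=x'$ and $0$ otherwise.

Let $X=\lfloor n/(\log n)^2\rfloor$. For $\bx\in\{0,\dots,X\}^{\mathcal T}$ set
\[
\cY_\bx=\prod_{x_t>0}\bigl(1-\cZ(t,P_{x_t})\bigr),\qquad|\bx|=\sum_{x_t>0}(x_t+2),\qquad s(\bx)=\#\{t:x_t>0\}.
\]
Expanding the products and applying Theorem \ref{ASY}(B), we get for $|\bx|,|\bx'|\leq n/11$
\begin{equation}\label{orth}
\EN[\cY_\bx\overline{\cY_{\bx'}}]\longrightarrow\begin{cases}\varkappa^{s(\bx)}&(\bx=\bx'),\\0&(\bx\neq\bx').\end{cases}
\end{equation}

Put $H=\sum_{x=1}^X1/(x+2)$, so that $H\sim\log n$ as $n\to\infty$. Let
\[
c_0=1,\qquad c_x=-\frac1{H(x+2)}\quad(1\leq x\leq X),\qquad c(\bx)=\prod_tc_{x_t}.
\]
Note that $\sum_{x=0}^Xc_x=0$. Our sieve weight is $|\cG|^2$, where
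\[
\cG=\sum_{|\bx|\leq n/11}c(\bx)\cY_\bx .
\]

Suppose $L(\frac12+\ii t,\pi)=0$. Then the factor at $t$ in every $\cY_\bx(\pi)$ is $1$. Summing over $x_t$ first, we find $\cG(\pi)=\cG_t(\pi)$, where
\[
\cG_t=\sum_{\substack{|\bx|\leq n/11\\x_t=0}}b(\bx)c(\bx)\cY_\bx,\qquad
b(\bx)=1+\sum_{\substack{1\leq x\leq X\\x+2\leq n/11-|\bx|}}c_x .
\]
We have $0\leq b(\bx)\leq1$. Moreover $b(\bx)=0$ if $|\bx|\leq n/11-X-2$, and hence, for large $n$, if $|\bx|\leq0.09n$. If $\mathcal N$ is the set of $\pi$ satisfying (iv), it follows that
\begin{equation}\label{sieve}
\EN\bigl[|\cG|^21_{\mathcal N}\bigr]\geq\EN|\cG|^2-\sum_{t\in\mathcal T}\EN|\cG_t|^2 .
\end{equation}

Let $\Omega=1+\varkappa\sum_{x\geq1}c_x^2$, and give $\bx$ the probability $\Omega^{-k}c(\bx)^2\varkappa^{s(\bx)}$. Let $\mathfrak p$ be the probability that $|\bx|>0.09n$. By \eqref{orth}, the right side of \eqref{sieve} has a limit as $N\to\infty$, and this limit is at least
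\[
\Omega^k\bigl(1-(k+1)\mathfrak p\bigr).
\]
The random variable $|\bx|$ is a sum of $k$ independent variables with values in $[0,X+2]$. Its mean is at most
\[
k\varkappa\sum_{x\geq1}(x+2)c_x^2=\frac{k\varkappa}H\leq0.085n
\]
for large $n$, since $k\leq\frac1{12}n\log n$. Chernoff's inequality gives $\mathfrak p\leq\exp(-c(\log n)^2)$ with an absolute constant $c>0$. So $(k+1)\mathfrak p<1$ for $n\geq n_0$, and the left side of \eqref{sieve} is positive for all large primes $N$. \qed

\subsection{Cases (b) and (c)}
We first remove the points off the line by a standard zero detection argument.

\begin{lem}\label{ZD}
Let $s=\frac12+\sigma+\ii t$ with $0<\sigma\leq\frac12$. The $\pi\in\cF_N$ with $L(s,\pi)=0$ have total weight $\lesssim C^{-\sigma/2}$.
\end{lem}
\begin{proof}
We have $L(s,\pi)=I_2-I_{-2}$, where
\[
I_c=\frac1{2\pi\ii}\int_{(c)}L(s+z,\pi)\,C^{z/2}e^{z^2}\frac{dz}z .
\]
Let $\cM=\sum_{d\leq C^{1/4}}\mu_\pi(d)d^{-s}$. Up to a negligible error, $I_2\cM-1$ is a Dirichlet polynomial supported on $C^{1/4}<d\leq C^{3/4+\e}$. It is therefore $C^{-\sigma/4}$ times a Hecke polynomial of length less than $1$.

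In $I_{-2}$, apply the functional equation. The terms $d>C^{1/2+\e}$ of the dual series are negligible. Move the remaining terms to $\Re z=-\sigma$, where the ratio of gamma factors has modulus one. Writing $\lambda_\pi(d)$ for the coefficients of $L(s,\pi)$, we obtain, up to a negligible error,
\[
|I_{-2}\cM|\ll C^{-\sigma/2}\int_\R e^{-y^2}\Bigl|\cM\sum_{d\leq C^{1/2+\e}}\frac{\lambda_\pi(d)}{d^{1/2+\ii(t+y)}}\Bigr|\,dy .
\]
Proposition \ref{UNC}(ii) now gives $\EN|L(s,\pi)\cM-1|^2\lesssim C^{-\sigma/2}$, which proves the lemma.
\end{proof}

If (c) holds and (b) fails, then $\Sigma$ consists of $2n-2$ points on the critical line. Split $\mathcal T$ into two sets $T,T'$ of size $n-1$. The average in Theorem \ref{ASY}(A) tends to $1$, so one of its terms is non-zero, as required.

In case (b), add points so that $k=2n-3$. Split $\mathcal T$ into sets $T,T'$ of sizes $n-1$ and $n-2$. Fix a cut-off $P$ of small length $x\leq\delta_0$, and write $\cZ_S=\prod_{t\in S}\cZ(t,P)$. By Theorem \ref{ASY}(A),
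\begin{equation}\label{first}
\EN\bigl[\cZ_T\overline{\cZ_{T'}}\bigr]\longrightarrow1 .
\end{equation}

Let $\mathcal B$ be the set of $\pi$ whose $L$-function vanishes at some point of $\Sigma$ off the critical line. By Lemma \ref{ZD}, $\EN[1_{\mathcal B}]\ll N^{-c}$, with $c>0$ independent of $x$.

Let $S\subset\mathcal T$ have $n-1$ elements. As in \S6.1, $\cZ_S$ differs negligibly from an admissible function of depth $1+x$ and length $(n-1)x$. So $\EN|\cZ_S|^2\lesssim N^{n^2x}$ by Proposition \ref{UNC}(ii). Considering the $n-1$ largest factors, we have
\[
|\cZ_T\cZ_{T'}|\leq\sum_S|\cZ_S|^{2-1/(n-1)}.
\]
By H\"older's inequality, $\mathcal B$ contributes $\lesssim N^{n^2x-c/(2n-2)}$ to \eqref{first}. This is $o(1)$ when $x$ and $\e$ are small. Hence, for all large primes $N$, some $\pi\notin\mathcal B$ has $w(\pi)\cZ_T(\pi)\cZ_{T'}(\pi)\neq0$. This completes the proof of Theorem \ref{MAIN}. \qed

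\end{document}
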